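\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\TT}{\mathbf T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\opK}{\mathrm{op}K^0}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Hom}{Hom}
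\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pr}{pr}

\title[Generalized Grothendieck weights]{Generalized Grothendieck weights and
operational K-theory of T-varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We identify the integral operational K-ring of every complete T-variety of
complexity one with a ring of generalized Grothendieck weights on its divisorial
fan. The variety need not be projective, $\Q$-factorial, contraction-free or
rational. This answers a question of Botero, whose description of rational Chow
cohomology by generalized Minkowski weights is recovered on the associated graded
groups. The balancing conditions and the product formula hold for toroidal
T-varieties of any complexity, and by descent they describe the operational
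K-ring of every complete T-variety.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A possibly singular variety $X$ carries two operational cohomology rings. Fulton's
ring $A^*(X)$ acts on the Chow groups of all schemes over $X$ \cite{Fu}. The ring
$\opK(X)$ of Anderson and Payne acts on their Grothendieck groups $G_0$ of coherent
sheaves \cite{AP}. The Chern character identifies the two rings after tensoring
with $\Q$ \cite{AGP}. An integral description of $\opK(X)$ is therefore a
refinement of a description of $A^*(X)_\Q$.

We give such a description for T-varieties, that is, for normal varieties with an
effective action of a torus $T$. The complexity of $X$ is the codimension of a
general orbit. For complete toric varieties, $A^*(X)$ is the ring of Minkowski
weights of Fulton and Sturmfels \cite{FS}. For complete rational T-varieties of
complexity one, Botero defined groups $M_k(X)$ of generalized Minkowski weights and
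proved that
\[
\trop\colon A^k(X)_\Q\longrightarrow M_k(X)_\Q
\]
is bijective if $X$ is projective, $\Q$-factorial and contraction-free
\cite[Theorem 1.1]{Bo}. The introduction of that paper asks for a corresponding
description of $\opK(X)$ for complete T-varieties of complexity one.

To state our answer, let $X$ be such a variety. It is given by a smooth projective
curve $C$, complete polyhedral complexes $\cS_p$ for $p$ in a finite set
$P\subset C$, their common recession fan $\Sigma$, and a set $K\subset\Sigma$ of
contracted cones. The cones of $\Sigma$ and the cones over the polyhedra of the
$\cS_p$ form a fan $\Delta$. A \emph{generalized Grothendieck weight} attaches to
each $\gamma\in\Delta$ a step function $w_\gamma$ on the vector space
$\gamma^\perp$, which is periodic up to twists by line bundles. Its values lie in
$K^0(C)=\Z\oplus\Pic(C)$ if $\gamma\in\Sigma$, and in $\Z$ otherwise. The balancing
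condition prescribes the jumps of these functions:
\[
w_\gamma(x+\varepsilon z)=
\sum_{\substack{\delta\succeq\gamma\\ z>0\text{ on }\delta\setminus\gamma}}
w_\delta(x).
\]
Each contracted cone contributes a further weight and a further equation. The
precise conditions are in Definitions \ref{def:gw} and \ref{def:gw1}. They form a
finite linear system without denominators.

\begin{theorem}[Theorem \ref{th:one} and Corollary \ref{cor:mink}]\label{th:A}
For every complete T-variety $X$ of complexity one, the tropicalization map
\[
\trop\colon\opK(X)\longrightarrow\GW(X)
\]
to the group of generalized Grothendieck weights is an isomorphism. If $X$ is
rational, then $\GW(X)$ has a filtration whose $k$-th graded piece is a subgroup of
finite index in $M_k(X)$, and the induced isomorphism $A^k(X)_\Q\to M_k(X)_\Q$ is
the map of \cite{Bo}.
\end{theorem}

Let us say which part of this is new. A rational T-variety of complexity one is a
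linear variety in the sense of Totaro. For such $X$ the dualities
$A^k(X)=\Hom(A_k(X),\Z)$ and $\opK(X)=\Hom(G_0(X),\Z)$ can thus also be obtained
from \cite[Theorem 2]{To} and \cite[Theorem 1.3]{AP}. Those theorems do not give
the relations in $G_0(X)$, which we determine. When $C$ has positive genus the
duality itself fails (Example \ref{exa:cone}), while Theorem \ref{th:A} remains
true.

Our second result gives the ring structure, and it is not limited to complexity
one. We call a T-variety \emph{toroidal} if it is built without contractions from
polyhedral data on a smooth variety $Y$ with a normal crossings divisor (Section
\ref{sec:tor}). Weights then take values in the K-rings of the strata of $Y$.

\begin{theorem}[Theorems \ref{th:tor} and \ref{th:prod}]\label{th:B}
For every toroidal T-variety $X$, of any complexity, the map
$\trop\colon\opK(X)\to\GW(X)$ is an isomorphism. It takes products to the
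convolution \eqref{eq:prod}. The same formula gives the product in
Theorem~\ref{th:A}.
\end{theorem}

We also compute the pullback of a weight. Together with descent, this reaches all
complete T-varieties.

\begin{theorem}[Theorem \ref{th:all}]\label{th:C}
Let $X$ be any complete T-variety. There are finitely many toroidal varieties
$X_j\to X$ such that $\opK(X)$ is the subring of $\prod_j\GW(X_j)$ defined by
finitely many equations $f^*w_j=g^*w_{j'}$, where the pullbacks are given by
\eqref{eq:pull}.
\end{theorem}

All three descriptions of $\opK(X)$ are proved equivariantly for any subtorus of
$T$. Unlike the first two, the third depends on auxiliary choices. In that
generality one cannot expect a purely polyhedral answer, since $T$ may be trivial.
The only non-complete varieties that we treat are toroidal ones, which are proper
over $Y$.

Let us indicate the closest earlier work. Grothendieck weights on toric varieties
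were introduced by Shah \cite{Sh}, who derived their balancing conditions from
Riemann--Roch. Wang \cite{Wa} found integral conditions and a product rule for
strongly unimodular fans. Both authors test a class against structure sheaves of
orbit closures. We use the larger family of sheaves obtained by rounding real
principal divisors. This idea comes from Morelli's description of toric K-theory
by constructible functions \cite{Mo} and its categorical versions due to Bondal and
to \cite{FLTZ}. The passage from a K\"unneth formula to duality is that of
\cite{FMSS,To,AP}, and a relative version for the Chow theory of toric variety
bundles is in \cite{CMN}. The cellular resolution in Section \ref{sec:prod} is
modelled on \cite{BPS,HHL}, and the descent method is Kimura's \cite{Ki}.

\subsection{Outline of the paper}
Section \ref{sec:prel} fixes the combinatorial language. In Section \ref{sec:sub}
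we attach sheaves to invariant subvarieties and find relations among them. Section
\ref{sec:G} shows that there are no other relations, even after an arbitrary base
change. In Section \ref{sec:gw} we define the weights and prove that
tropicalization is bijective. Section \ref{sec:prod} treats products and pullbacks.
Section \ref{sec:mink} makes the comparison with generalized Minkowski weights and
ends with an example.

\medskip\noindent\textbf{Conventions:}
Schemes are separated and of finite type over an algebraically closed field of
characteristic zero. The torus $T$ has character lattice $M$ and dual lattice $N$.
We fix a torus $H$ with a homomorphism $H\to T$. Unless another group is indicated,
all schemes, morphisms and groups $G_0$, $K^0$, $\opK$ are $H$-equivariant. We write
$e^m\in R(H)$ for the class of the representation spanned by $\chi^m$. The
introduction describes the case $H=1$, where $R(H)=\Z$ and $e^m=1$.

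\section{Preliminaries on T-varieties}\label{sec:prel}

\subsection{Toroidal T-varieties}\label{sec:tor}
Let $Y$ be a smooth variety with trivial action, and let $D=\sum_{i\in I}D_i$ be a
simple normal crossings divisor. For $J\subseteq I$ put
\[
D_J=\bigcap_{j\in J}D_j,\qquad D_J^\circ=D_J\setminus\bigcup_{i\notin J}D_i ,
\]
so that $D_\emptyset=Y$. All inclusions among the $D_J$ are denoted by $\iota$. For
$a\in\Z^I$ we write $aD=\sum a_iD_i$. Let $\TT=T\times\Gm^I$, with character lattice
$L=M\oplus\Z^I$. Let $e_i$ be the basis of $\Z^I$, let $A$ be the affine space with
coordinates $t_i=\chi^{e_i}$, and let $A_J=\{t_j=0,\ j\in J\}$.

\begin{Def}
A \emph{fan over $(Y,D)$} is a rational fan $\Delta$ in $N_\R\oplus\R^I$ with
support $\bigcup_{D_J\neq\emptyset}N_\R\times\R^J_{\ge0}$, such that each cone
$\gamma$ projects onto an orthant $\R_{\ge0}^{J(\gamma)}$.
\end{Def}

Let $Z\to A$ be the toric variety of $\Delta$, with affine charts $U_\kappa$ and
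orbit closures $Z_\gamma$. The divisor $D$ defines a smooth morphism
$Y\to[A/\Gm^I]$. The \emph{toroidal T-variety} of $\Delta$ is
\[
\pi\colon X=Y\times_{[A/\Gm^I]}[Z/\Gm^I]\longrightarrow Y .
\]
Locally on $Y$, once equations of the $D_i$ are chosen, it is $Y\times_AZ$. The map
$\pi$ is proper, and the natural map $X\to[Z/\TT]$ is smooth. So a
$\TT$-equivariant sheaf on $Z$ gives a $T$-equivariant sheaf on $X$, which we denote
by the same letter. If $Y$ is a point, $X$ is a complete toric variety.

Each ray of $\Delta$ lies in $N_\R$ or over a single coordinate axis. Hence
\begin{equation}\label{eq:dual}
\kappa^\vee=\{(u,a): u\in\sigma^\vee,\ a_i+\cD_i(u)\ge0\text{ for }i\in J(\kappa)\}
\end{equation}
for $\kappa\in\Delta$. Here $\sigma=\kappa\cap N_\R$, and $\cD_i(u)$ is the minimum
of $u$ on the slice of $\kappa$ over the $i$-th unit vector. Thus the charts of $X$
are relative spectra of polyhedral divisors as in \cite{AH}.

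Write $D_\gamma=D_{J(\gamma)}$ and $A_\gamma=A_{J(\gamma)}$. Let $\TT(\gamma)$ be
the quotient of $\TT$ with character lattice $L(\gamma)=L\cap\gamma^\perp$. We have
$L(\gamma)\cap\Z^I=\Z^{I\setminus J(\gamma)}$, and we let $M_\gamma$ be the image of
$L(\gamma)$ in $M$. The orbit of $\gamma$ gives a stratum $O_\gamma\subset X$ with
closure $V_\gamma$. It is a torsor over $D_{J(\gamma)}^\circ$ under the quotient of
$T$ with character lattice $M_\gamma$.

\subsection{Complexity one}\label{sec:one}
We recall the description of a complete T-variety $X$ of complexity one from
\cite{AHS} and \cite[Section 1]{IS}. It involves a smooth projective curve $C$,
complete polyhedral complexes $\cS_p$ in $N_\R$ with a common recession fan
$\Sigma$, and a subset $K\subset\Sigma$ closed under passing to larger cones. Fix a
nonempty finite set $P\subset C$ outside which $\cS_p=\Sigma$. We also view $P$ as a
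reduced divisor.

Place $\cS_p$ over the $p$-th unit vector of $\R^P$. The closed cones over its
polyhedra, together with $\Sigma$, form a fan $\Delta$ over $(C,P)$. Its toroidal
variety $\tilde X$ has a proper birational map $r\colon\tilde X\to X$. The variety
$X$ is covered by charts over which $r$ is an isomorphism, and by one chart for each
maximal $\kappa\in K$, over which $r$ is the map
\begin{equation}\label{eq:r}
\Spec_C\bigoplus_{m\in\kappa^\vee\cap M}\cO(\cD^\kappa(m))\chi^m\longrightarrow
\Spec\bigoplus_{m\in\kappa^\vee\cap M}H^0\bigl(C,\cO(\cD^\kappa(m))\bigr)\chi^m .
\end{equation}
The coefficient of $\cD^\kappa(m)$ at $p$ is the minimum of $m$ on the polyhedron of
$\cS_p$ with recession cone $\kappa$. These $\Q$-divisors are semiample, and
$\deg\cD^\kappa(m)=0$ exactly when $\kappa\cap m^\perp\in K$.

\section{Subvarieties of T-varieties and their sheaves}\label{sec:sub}

Let $\Delta$ be a fan over $(Y,D)$. For $\gamma\in\Delta$ and $x\in L_\R$ define
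$\TT$-equivariant sheaves on $Z_\gamma$ by setting, for $\kappa\succeq\gamma$,
\begin{align*}
\cL_{\gamma,x}(U_\kappa)&=\operatorname{span}\{\chi^\ell:\ell\in L,\
 \ell+x\in\kappa^\vee\cap\gamma^\perp\},\\
\cF_{\gamma,x}(U_\kappa)&=\operatorname{span}\{\chi^\ell:\ell\in L,\
 \ell+x\in\relint(\kappa^\vee\cap\gamma^\perp)\}.
\end{align*}
They vanish unless $x\in\gamma^\perp+L$, and translating $x$ by $L$ twists them by a
character. For $x\in\gamma^\perp$ they are the rank one reflexive sheaves
$\cO(\lfloor\dv\chi^x\rfloor)$ and $\cO(\lceil\dv\chi^x\rceil-\partial Z_\gamma)$. In
particular they are coherent. For $J\supseteq J(\gamma)$ and small $\varepsilon>0$
put
\[
\cL^J_{\gamma,x}=\cL_{\gamma,x}\Big/\sum_{j\in J\setminus J(\gamma)}
\cL_{\gamma,x-\varepsilon e_j}.
\]
This is a sheaf on $Z_\gamma\times_AA_J$.

The hyperplanes $\langle x,v_\rho\rangle\in\Z$, where $v_\rho$ runs through the
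primitive generators of the rays, cut $L_\R$ into relatively open \emph{cells}.
There are finitely many cells modulo $L$, and our sheaves depend only on the cell of
$x$. For $z\in\gamma^\perp$ put
\[
\Delta(\gamma,z)=\{\delta\succeq\gamma: z>0\text{ on }\delta\setminus\gamma\}.
\]
This set always contains $\gamma$.

We check identities between equivariant classes by comparing Hilbert functions, that
is, dimensions of weight spaces.

\begin{lemma}\label{lem:hilb}
Let a torus act on a scheme $W$ with finitely many orbits. Suppose given invariant
affine charts such that each nonempty closed invariant subset meets some chart in
exactly one orbit. Then a class in the equivariant Grothendieck group of $W$ is
determined by its Hilbert functions on these charts.
\end{lemma}

\begin{proof}
Weight spaces are finite-dimensional, by d\'evissage to orbit closures. Suppose that
the Hilbert functions of $\alpha$ vanish. Choose a minimal closed invariant subset
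$W'$ such that $\alpha$ comes from a class $\alpha'$ on $W'$. If
$W'\neq\emptyset$, some chart meets it in one orbit $O$. The equivariant
Grothendieck group of $O$ has a basis of twists of $\cO_O$, whose Hilbert functions
have disjoint supports. So $\alpha'|_O=0$, and $\alpha'$ comes from $W'\setminus O$.
This contradicts minimality.
\end{proof}

The lemma applies to every closed invariant subscheme of $Z$, with the charts
$U_\kappa$.

\begin{lemma}\label{lem:rel}
The sheaf $\cF_{\gamma,x}$ is flat over $A_\gamma$. For $z\in\gamma^\perp$, small
$\varepsilon>0$, $i\notin J(\gamma)$ and $J\supseteq J(\gamma)$ we have
$\TT$-equivariant identities
\begin{align}
[\cF_{\gamma,x+\varepsilon z}]&=\sum_{\delta\in\Delta(\gamma,z)}[\cF_{\delta,x}]
 &&\text{on }Z_\gamma,\label{eq:wall}\\
[\cF_{\gamma,x}/t_i\cF_{\gamma,x}]&=\sum_{0<s\le1}\
 \sum_{\delta\in\Delta(\gamma,e_i)\setminus\{\gamma\}}[\cF_{\delta,x-se_i}]
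 &&\text{on }Z_\gamma\cap\{t_i=0\},\label{eq:fibre}\\
[\cL^J_{\gamma,x}]&=\sum_{\delta\succeq\gamma,\ J(\delta)\supseteq J}[\cF_{\delta,x}]
 &&\text{on }Z_\gamma\times_AA_J.\label{eq:closed}
\end{align}
\end{lemma}

\begin{proof}
The monomial $\chi^\ell$ occurs in $\cF_{\gamma,x}(U_\kappa)$ when $\ell+x$ vanishes
on the rays of $\gamma$ and is positive on the other rays of $\kappa$. Write
$\ell=(m,a)$ and fix $m$. Each ray imposes a condition on at most one coordinate of
$a$. If the conditions can be met, they fix $a_i$ for $i\in J(\gamma)$, bound it
below for $i\in J(\kappa)\setminus J(\gamma)$, and leave it free otherwise. So the
part of degree $m$ is zero or free of rank one over a localization of
$\cO(A_\gamma)$. This proves flatness.

For the identities we use Lemma \ref{lem:hilb}. The cone
$\kappa^\vee\cap\gamma^\perp$ is the disjoint union of the sets
$R_\delta=\relint(\kappa^\vee\cap\delta^\perp)$ for
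$\gamma\preceq\delta\preceq\kappa$. The sets $\langle L+x,v_\rho\rangle$ are
discrete. So for small $\varepsilon$ and all $\ell$, we have
$\ell+x+\varepsilon z\in R_\gamma$ exactly when $\ell+x\in R_\delta$ for some
$\delta\in\Delta(\gamma,z)$. This is \eqref{eq:wall}.

Next, $t_i\cF_{\gamma,x}=\cF_{\gamma,x-e_i}$. A monomial occurs in the quotient when
$\ell+x-se_i$ starts in $R_\gamma$ and leaves it at some time $s\in(0,1]$. This
means that at time $s$ it lies in $R_\delta$ for some
$\delta\in\Delta(\gamma,e_i)\setminus\{\gamma\}$. Only finitely many $s$ occur, and
we get \eqref{eq:fibre}.

Finally, a monomial with $\ell+x\in R_\delta$ belongs to
$\cL_{\gamma,x-\varepsilon e_j}$ exactly when $j\notin J(\delta)$. This gives
\eqref{eq:closed}.
\end{proof}

\subsection{Contracted subvarieties}
Let $X$ be as in Section \ref{sec:one}. For $\sigma\in K$ put
$M(\sigma)=M\cap\sigma^\perp$ and $W_\sigma=r(V_\sigma)$. Let
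$W=\bigcup_{\sigma\in K}W_\sigma$. The first two parts of the next lemma are
standard (compare \cite{AH,No}).

\begin{lemma}\label{lem:contr}
Let $\sigma\in K$.
\begin{enumerate}
\item[(a)] There is a linear map $d_\sigma\colon M(\sigma)_\R\to\R^P$ which agrees
with $\cD^\kappa$ on $\kappa^\vee\cap M(\sigma)_\R$ for all maximal
$\kappa\succeq\sigma$ in $\Sigma$. The lattice
$\Lambda_\sigma=\{m\in M(\sigma):d_\sigma(m)\text{ is principal}\}$ has finite index
in $M(\sigma)$. Each $\cS_p$ has exactly one polyhedron with recession cone $\sigma$.
\item[(b)] $W_\sigma$ is the toric variety with character lattice $\Lambda_\sigma$
whose fan is the star of $\sigma$ in $\Sigma$. Its orbit closures are the $W_\tau$
with $\tau\succeq\sigma$, and $W_\sigma\cap W_{\sigma'}$ is the union of the $W_\tau$
with $\tau\succeq\sigma,\sigma'$. The set $r^{-1}(W)$ is the union of the $V_\tau$
with $\tau\in K$, and $r$ is an isomorphism over $X\setminus W$.
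\item[(c)] The map $q=(\pi,r)\colon V_\sigma\to C\times W_\sigma$ is finite. For
$\theta\in M(\sigma)_\R$ and $a\in\R^P$,
\[
q_*\cF_{\sigma,(\theta,a)}\simeq\bigoplus_{m\in M(\sigma)/\Lambda_\sigma}
e^m\,\cO_C\bigl(\lceil d_\sigma(\theta+m)+a\rceil-P\bigr)\boxtimes
\cF^{W_\sigma}_{\theta+m},
\]
where $\cF^{W_\sigma}_u=\cO_{W_\sigma}(\lceil\dv\chi^u\rceil-\partial W_\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work in the chart \eqref{eq:r}. On $\kappa^\vee\cap M(\sigma)_\R$ the coefficients of
$\cD^\kappa$ are concave functions with sum zero, so they are linear. This defines
$d_\sigma$, and semiampleness shows that $\Lambda_\sigma$ has finite index. A
$\Q$-divisor of degree zero has a nonzero section only if it is principal. Hence the
ring of $W_\sigma$ in this chart is spanned by the $f\chi^m$ with
$m\in\kappa^\vee\cap\Lambda_\sigma$ and $\dv f=-d_\sigma(m)$.

So $d_\sigma$ can be read off from the semi-invariant rational functions of
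$W_\sigma$, viewed on $V_\sigma$, and does not depend on $\kappa$. It follows that
the polyhedra of $\cS_p$ whose recession cone contains $\sigma$ project to a
translate of the star of $\sigma$. This complex has one vertex, which proves (a).
The assertions on $W_\sigma$ in (b) follow from the description of its ring.

The ideal of $W$ is spanned by the sections $f\chi^m$ with $\deg\cD^\kappa(m)>0$. By
semiampleness their common zero set in the source of \eqref{eq:r} is the union of
the $V_\tau$ with $\tau\in K$. Such a section vanishes on the fibres over the
nonempty support of $\dv f+\cD^\kappa(m)$. Its nonvanishing locus is therefore
affine, and \eqref{eq:r} is an isomorphism there. This proves (b).

The map $q$ is proper and affine, hence finite. In our chart
$\pi_*\cF_{\sigma,(\theta,a)}$ is the sum of the sheaves
$\cO_C(\lceil d_\sigma(\theta+m)+a\rceil-P)\chi^m$ over the $m\in M(\sigma)$ with
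$\theta+m\in\relint(\kappa^\vee\cap M(\sigma)_\R)$. Group the terms by cosets of
$\Lambda_\sigma$. Multiplication by the characters $f\chi^m$ of $W_\sigma$ identifies
the line bundles within a coset, in the same way on all charts. This gives (c).
\end{proof}

\section{Grothendieck groups}\label{sec:G}

A class $\xi\in\opK(X)$ is a collection of endomorphisms $y\mapsto\xi\cap y$ of the
groups $G_0(S)$, for all $S\to X$. They must commute with proper pushforward, flat
pullback and the Gysin maps of regular embeddings. An \emph{envelope} is a proper
map $X'\to X$ such that every invariant subvariety of $X$ is the birational image of
one of $X'$. We use the following facts; see \cite[Theorem 1.2, Proposition 5.3]{AP}
and \cite[Section 2.3]{AGP}.
\begin{itemize}
\item[(P)] If $X$ is smooth, the maps $K^0(X)\to\opK(X)\to G_0(X)$ are isomorphisms.
The second one is evaluation on $[\cO_X]$.
\item[(E)] If $X'\to X$ is an envelope, $\opK(X)$ is the equalizer of the two
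pullbacks $\opK(X')\rightrightarrows\opK(X'\times_XX')$.
\end{itemize}
With resolution of singularities they show that $\opK(X)$ is commutative. We also
use localization, d\'evissage and homotopy invariance for the higher equivariant
groups $G_q$ \cite{Th}.

\begin{lemma}\label{lem:desc}
Let $X'\to X$ be proper and an isomorphism outside a closed subscheme $W\subset X$,
with preimage $E$. Then $\opK(X)=\opK(X')\times_{\opK(E)}\opK(W)$.
\end{lemma}

\begin{proof}
After any base change $S\to X$, the pairs $(S,W_S)$ and $(X'_S,E_S)$ have the same
open complement. Comparing their localization sequences gives an exact sequence
\[
G_0(E_S)\to G_0(X'_S)\oplus G_0(W_S)\to G_0(S)\to0 .
\]
A compatible pair of classes acts on the first two terms, hence in a unique way on
$G_0(S)$. The required commutation rules follow from surjectivity.
\end{proof}

\subsection{The Grothendieck group of a toroidal T-variety}
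Let $X\to Y$ be toroidal. For a scheme $S\to Y$ put $X_S=X\times_YS$,
$S_J=S\times_YD_J$ and $S_\gamma=S_{J(\gamma)}$. As $D_J$ is smooth, derived tensor
product over $D_J$ gives a product $\alpha\boxtimes y\in G_0(X_S)$ for
$\alpha\in G_0(X_{D_J})$ and $y\in G_0(S_J)$. By associativity of derived tensor
products,
\begin{equation}\label{eq:assoc}
(\iota_*\alpha)\boxtimes y=\alpha\boxtimes\iota^!y,\qquad
\alpha\boxtimes\iota_*y=(\iota^!\alpha)\boxtimes y,\qquad
(\iota_*\beta)\cdot y=\iota_*(\beta\cdot\iota^!y),
\end{equation}
where $\beta$ is a class on the smaller stratum of $Y$. Put
\[
\langle\gamma,x;y\rangle=[\cF_{\gamma,x}]\boxtimes y\in G_0(X_S),
\qquad y\in G_0(S_\gamma).
\]
Since $\cF_{\gamma,x}$ is flat over $D_\gamma$, tensoring with it is exact. It
therefore commutes with \v Cech cohomology and with Koszul homology. So
$y\mapsto\langle\gamma,x;y\rangle$ commutes with proper pushforward, flat pullback
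and Gysin maps in $S$.

\begin{theorem}\label{th:pres}
For every $S\to Y$, the group $G_0(X_S)$ has the following presentation. The
generators are the symbols $\langle\gamma,x;y\rangle$. They are additive in $y$,
depend only on the cell of $x$, and vanish for $x\notin\gamma^\perp+L$. The relations
are
\begin{align}
\langle\gamma,x+(m,a);y\rangle&=\langle\gamma,x;e^{-m}[\cO(aD)]\,y\rangle,
 \tag{R1}\\
\langle\gamma,x+\varepsilon z;y\rangle&=\sum_{\delta\in\Delta(\gamma,z)}
 \langle\delta,x;\iota^!y\rangle,\tag{R2}\\
\langle\gamma,x;\iota_*y\rangle&=\sum_{0<s\le1}\
 \sum_{\delta\in\Delta(\gamma,e_i)\setminus\{\gamma\}}
 \langle\delta,x-se_i;y\rangle.\tag{R3}
\end{align}
Here $(m,a)\in L$, $z\in\gamma^\perp$ and $\varepsilon>0$ is small. In
\textup{(R3)}, $i\notin J(\gamma)$ and $y\in G_0(S_{J(\gamma)\cup\{i\}})$.
\end{theorem}

\begin{proof}
Relation (R1) holds by definition, and the others by Lemma \ref{lem:rel} and
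\eqref{eq:assoc}.

\emph{Step 1: adding equivariance.}
Let $T\times H$ act on $X_S$, with $T$ acting on $X$ and $H$ on $S$. Let $\cP(S)$ be
the group presented as above, but with (R1) imposed only for $m=0$. We will prove
that
\begin{equation}\label{eq:P}
\cP(S)\longrightarrow G_0^{T\times H}(X_S)
\end{equation}
is bijective. This suffices. Indeed $G_0(X_S)=G_0^{T\times H}(X_S\times T)$, where
the last factor is the quotient of $T\times H$ by the graph of $H\to T$. Embed this
factor in an affine space. By localization and homotopy invariance, $G_0(X_S)$ is
obtained from $G_0^{T\times H}(X_S)$ by identifying the twist by each character of
$T$ with the twist by its restriction to $H$ (compare \cite{Me}). These are the
remaining relations (R1).

\emph{Step 2: one stratum.}
Both sides of \eqref{eq:P} depend only on $S_{\rm red}$. Suppose that $S$ is reduced
and maps into $D_J^\circ$. If $J(\gamma)\not\subseteq J$, the symbols of $\gamma$
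vanish. If $J(\gamma)\subsetneq J$, apply (R3) with $i\in J\setminus J(\gamma)$; here
$\iota_*$ is the identity of $G_0(S)$. Repeating this, we see that $\cP(S)$ is
generated by the symbols with $J(\gamma)=J$.

By (R2), modulo symbols of larger cones, $\langle\gamma,x;y\rangle$ is constant as
$x$ moves in a translate of $\gamma^\perp$. Let $B_\gamma\subset M$ be a set of
representatives of $M/M_\gamma=L/(L(\gamma)+\Z^I)$. By (R1) and descending induction
on $\gamma$, the map
\[
\bigoplus_{J(\gamma)=J}\ \bigoplus_{m\in B_\gamma}G_0(S)\longrightarrow\cP(S)
\]
is surjective. We claim that the exact functors $\cF_{\gamma,m}\boxtimes-$ induce
isomorphisms
\begin{equation}\label{eq:basis}
\bigoplus_{J(\gamma)=J}\ \bigoplus_{m\in B_\gamma}G_q(S)\xrightarrow{\ \sim\ }
G_q^{T\times H}(X_S)\qquad(q\ge0).
\end{equation}
The scheme $X_S$ is stratified by the torsors $O_\gamma\times_YS$ with
$J(\gamma)=J$. An equivariant coherent sheaf on such a torsor is uniquely a finite
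sum, over $m\in B_\gamma$, of sheaves pulled back from $S$ and twisted by
$\chi^{-m}$. Thus the summands indexed by $\gamma$ map isomorphically to the group of
this stratum, and they are supported over $V_\gamma$. Remove the strata one at a
time, starting with the open ones. At each stage restriction to the open stratum is
surjective in all degrees, so the localization sequence splits. This proves
\eqref{eq:basis}. The case $q=0$ shows that \eqref{eq:P} is bijective.

\emph{Step 3: Noetherian induction.}
For general $S\neq\emptyset$, choose $J$ minimal such that the preimage $S^\circ$ of
$D_J^\circ$ is nonempty. Then $S^\circ$ is open. Let $S'$ be its complement. The
groups of generators and of relations of $\cP$ are sums of groups $G_0(S_{J'})$, so
the upper row of
\[
\begin{array}{ccccccccc}
&&\cP(S')&\to&\cP(S)&\to&\cP(S^\circ)&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
G_1^{T\times H}(X_{S^\circ})&\xrightarrow{\partial}&G_0^{T\times H}(X_{S'})&\to&
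G_0^{T\times H}(X_S)&\to&G_0^{T\times H}(X_{S^\circ})&\to&0
\end{array}
\]
is exact. The outer vertical maps are bijective, by induction and by Step 2. It
remains to show that the image of $\partial$, viewed in $\cP(S')$, maps to zero in
$\cP(S)$.

By \eqref{eq:basis}, the source of $\partial$ is generated by classes
$\cF_{\gamma,m}\boxtimes\alpha$ with $J(\gamma)=J$ and $\alpha\in G_1(S^\circ)$. The
functor $\cF_{\gamma,m}\boxtimes-$ is defined and exact on all of $S_J$, so it gives
a map of localization sequences. Hence
$\partial(\cF_{\gamma,m}\boxtimes\alpha)=\langle\gamma,m;\partial\alpha\rangle$ with
$\partial\alpha\in G_0(S'_J)$. The class $\partial\alpha$ vanishes in $G_0(S_J)$, so
this symbol vanishes in $\cP(S)$.
\end{proof}

\section{Generalized Grothendieck weights}\label{sec:gw}

\begin{Def}\label{def:gw}
Let $X\to Y$ be toroidal. A \emph{generalized Grothendieck weight} on $X$ is a
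family of functions $w_\gamma\colon L_\R\to K^0(D_\gamma)$, for $\gamma\in\Delta$.
Each $w_\gamma$ is constant on cells and vanishes outside $\gamma^\perp+L$, and the
following \emph{balancing conditions} hold.
\begin{enumerate}
\item For $(m,a)\in L$, we have $w_\gamma(x+(m,a))=e^{-m}[\cO(aD)]\,w_\gamma(x)$.
\item For $z\in\gamma^\perp$ and small $\varepsilon>0$,
\[
w_\gamma(x+\varepsilon z)=\sum_{\delta\in\Delta(\gamma,z)}\iota_*w_\delta(x).
\]
\item For $i\notin J(\gamma)$, we have on $D_\gamma\cap D_i$
\[
\iota^*w_\gamma(x)=\sum_{0<s\le1}\
\sum_{\delta\in\Delta(\gamma,e_i)\setminus\{\gamma\}}w_\delta(x-se_i).
\]
\end{enumerate}
The group of these weights is $\GW(X)$. The \emph{tropicalization} of
$\xi\in\opK(X)$ is given by
\[
\trop(\xi)_\gamma(x)=\pi_*\bigl(\xi\cap[\cF_{\gamma,x}]\bigr)\in
G_0(D_\gamma)=K^0(D_\gamma).
\]
\end{Def}

\begin{rem}
There are finitely many cells modulo $L$, so these are finitely many equations in
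finitely many unknowns. By (1), (2) and descending induction, a weight is determined
by the values $w_\gamma(0)$.

To see the classical balancing condition, take $Y$ to be a point and $H=1$. Suppose
that $w_\delta$ is a constant $c(\delta)$ on $\delta^\perp$ when
$\dim\delta=\dim\gamma+1$, and is zero for larger cones. By (2), the total jump of
$w_\gamma$ along a general segment from $x$ to $x+m$ in $\gamma^\perp$, with
$m\in M\cap\gamma^\perp$, is $\sum_\delta\langle m,v_{\gamma,\delta}\rangle c(\delta)$.
Here $v_{\gamma,\delta}$ is the lattice normal vector. By (1) this sum is zero.
\end{rem}

\begin{theorem}\label{th:tor}
For every toroidal T-variety $X$, the map $\trop\colon\opK(X)\to\GW(X)$ is well
defined and bijective.
\end{theorem}

\begin{proof}
Let $\xi\in\opK(X)$ and $w=\trop(\xi)$, and let $\pr\colon X_S\to S$ be the
projection. For schemes $S$ over $D_\gamma$, the operators
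$y\mapsto\pr_*(\xi\cap\langle\gamma,x;y\rangle)$ form a class in $\opK(D_\gamma)$. By
(P) this class is $w_\gamma(x)$. So for all $S\to Y$,
\begin{equation}\label{eq:key}
\pr_*\bigl(\xi\cap\langle\gamma,x;y\rangle\bigr)=w_\gamma(x)\cdot y,
\end{equation}
where the right side is pushed forward from $S_\gamma$ to $S$. Apply this with $y=1$
to (R1) and (R2) for $S=D_\gamma$, and to (R3) for $S=D_\gamma\cap D_i$. We obtain
the three balancing conditions.

For $S\to X$, let $\Gamma\colon S\to X_S$ be the graph. Then
$\xi\cap y=\pr_*(\xi\cap\Gamma_*y)$, and $\Gamma_*y$ is a sum of symbols. By
\eqref{eq:key}, $w$ determines $\xi$.

Conversely, let $w\in\GW(X)$. By \eqref{eq:assoc}, the balancing conditions show that
$\langle\gamma,x;y\rangle\mapsto w_\gamma(x)\cdot y$ respects (R1)--(R3). By Theorem
\ref{th:pres} it defines homomorphisms $\Phi_S\colon G_0(X_S)\to G_0(S)$. They
commute with proper pushforward, flat pullback and Gysin maps, as one sees on
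symbols. So does $\Gamma_*$, because graphs are compatible with base change. Thus
$\xi\cap y=\Phi_S(\Gamma_*y)$ defines a class $\xi\in\opK(X)$.

To find its weight, take $S=V_\gamma$ and push forward to $D_\gamma$. The composite
$V_\gamma\to X_{V_\gamma}\to X_{D_\gamma}$ is the inclusion, so
\[
\pi_*\bigl(\xi\cap[\cF_{\gamma,x}]\bigr)=\Phi_{D_\gamma}\langle\gamma,x;1\rangle
=w_\gamma(x).\qedhere
\]
\end{proof}

For a cone $\sigma\in\Delta$ contained in $N_\R$, the variety $V_\sigma$ is again
toroidal over $Y$, and its fan is the star of $\sigma$. By definition, the weight of
$\xi|_{V_\sigma}$ consists of the restrictions to $\sigma^\perp$ of the functions
$w_\gamma$ with $\gamma\succeq\sigma$.

We now allow contractions. Let $X$ be complete of complexity one. Each $W_\sigma$ is
toroidal over a point. A weight on it is thus a family of functions
$c^\sigma_\tau\colon M(\sigma)_\R\to R(H)$, indexed by the cones $\tau\succeq\sigma$
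of $\Sigma$.

\begin{Def}\label{def:gw1}
A \emph{generalized Grothendieck weight} on $X$ consists of $w\in\GW(\tilde X)$ and
of weights $c^\sigma\in\GW(W_\sigma)$ for $\sigma\in K$, subject to two further
conditions. We write $c_\sigma=c^\sigma_\sigma$.
\begin{enumerate}
\item[(4)] For $\tau\succeq\sigma$ in $K$, we have $c^\sigma_\tau=c_\tau$ on
$M(\tau)_\R$.
\item[(5)] For $\sigma\in K$, $\theta\in M(\sigma)_\R$ and $a\in\R^P$,
\[
w_\sigma(\theta,a)=\sum_{m\in M(\sigma)/\Lambda_\sigma}e^m\,c_\sigma(\theta+m)\,
\bigl[\cO_C(\lceil d_\sigma(\theta+m)+a\rceil-P)\bigr].
\]
\end{enumerate}
The group of these weights is $\GW(X)$. The tropicalization of $\xi\in\opK(X)$
consists of the weights of $r^*\xi$ and of the classes $\xi|_{W_\sigma}$.
\end{Def}

\begin{theorem}\label{th:one}
For every complete T-variety $X$ of complexity one, the map
$\trop\colon\opK(X)\to\GW(X)$ is well defined and bijective.
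\end{theorem}

\begin{proof}
By Lemmas \ref{lem:contr}(b) and \ref{lem:desc}, a class on $X$ is a pair of classes
$\tilde\xi$ on $\tilde X$ and $\eta$ on $W$ which agree on $E=r^{-1}(W)$.

Lemma \ref{lem:desc} also applies to a union of two closed subsets. By induction on
the number of orbits, $\eta$ is the same as a family $\eta_\sigma\in\opK(W_\sigma)$
compatible with restriction. By Theorem \ref{th:tor}, this is a family $(c^\sigma)$
satisfying (4). Likewise $\tilde\xi$ is the same as a weight $w$.

The $V_\sigma$ with $\sigma\in K$ form an envelope of $E$. So the two classes agree on
$E$ if and only if $\tilde\xi|_{V_\sigma}$ and $r^*\eta_\sigma$ have the same weight
for all $\sigma\in K$. Let $\tau\succeq\sigma$ be a cone of $\Sigma$. By Lemma
\ref{lem:contr}(c), the $\tau$-component of the weight of $r^*\eta_\sigma$ is given
on $\tau^\perp$ by the right side of (5) for $\tau$. Hence (5) says exactly that the
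two weights agree on the cones of $\Sigma$.

This forces them to agree on every other cone $\delta\succeq\sigma$. Indeed, $\delta$
comes from a polyhedron of some $\cS_p$ with recession cone $\tau\in K$. By Lemma
\ref{lem:contr}(a) we have $\Delta(\tau,e_p)=\{\tau,\delta\}$. So any weight satisfies
\[
\iota_*w_\delta(x)=w_\tau(x+\varepsilon e_p)-w_\tau(x),
\]
and $\iota_*\colon K^0(p)\to K^0(C)$ is injective because $C$ is complete.
\end{proof}

\section{Products and pullbacks}\label{sec:prod}

We derive both operations from one formula, which inverts tropicalization. In this
section a toroidal variety may be toroidal for a quotient torus of $T$.

Let $X\to Y$ and $X'\to Y'$ be toroidal; the data of $X'$ carry primes. A
$T$-equivariant map $f\colon X'\to X$ is \emph{toroidal} if it lies over a morphism
$Y'\to Y$ and sends the open stratum into a single stratum $O_{\gamma_0}$.

For $\ell=(m,a)\in L(\gamma_0)$, the character $\chi^\ell$ is a nowhere vanishing
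semi-invariant section of $\pi^*\cO(aD)$ on $O_{\gamma_0}$. Its pullback is $\chi^m$
times a nowhere vanishing section on $Y'\setminus D'$. So it has the same divisor as
$\chi^{\varphi^*\ell}$, for a linear map $\varphi^*\colon L(\gamma_0)\to L'$. Since
$f$ is a morphism, $\varphi^*$ defines a toric morphism
$\varphi\colon Z'\to Z_{\gamma_0}$. A map from $X'$ to $[Z_{\gamma_0}/\TT(\gamma_0)]$
which meets the open point is determined, up to unique isomorphism, by the divisors
of the characters. Hence the map induced by $f$ factors through $\varphi$.

Consequently each stratum $O'_\delta$ maps into one stratum $O_\gamma$. The map
$\varphi^*$ sends $\gamma^\perp$ to $\delta^\perp$, and we have a commutative square
with flat vertical maps
\begin{equation}\label{eq:square}
\begin{array}{ccc}
V'_\delta&\xrightarrow{\ f\ }&V_\gamma\\
\downarrow&&\downarrow\\
{[Z'_\delta/\TT'(\delta)]}&\xrightarrow{\ \varphi\ }&[Z_\gamma/\TT(\gamma)].
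\end{array}
\end{equation}

We need three pieces of notation. First, for a weight $w$ and $J\supseteq J(\gamma)$
put
\[
w^J_\gamma(x)=\sum_{\kappa\succeq\gamma,\ J(\kappa)\supseteq J}\iota_*w_\kappa(x)
\in K^0(D_J),\qquad \overline w_\gamma=w_\gamma^{J(\gamma)}.
\]
The restrictions of the $\overline w_\gamma$ to $\gamma^\perp$ determine $w$, by
descending induction. If $w=\trop(\xi)$, then \eqref{eq:closed}, \eqref{eq:assoc} and
\eqref{eq:key} give
\begin{equation}\label{eq:key2}
\pr_*\bigl(\xi\cap([\cL^J_{\gamma,x}]\boxtimes y)\bigr)=w^J_\gamma(x)\cdot y,
\qquad y\in G_0(S_J).
\end{equation}

Second, let $b\in(0,1)^{J\setminus J(\gamma)}$ and $x\in\delta^\perp$. For
$J'\subseteq J\setminus J(\gamma)$ write $b_{J'}=\sum_{j\in J'}b_je_j$. The sheaves
$\cL'_{\delta,x+\varphi^*b_{J'}}$ increase with $J'$ and form a cube of inclusions.
Take its total complex, with the largest sheaf in degree zero. The complex is exact
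wherever some $t_j$ with $j\in J\setminus J(\gamma)$ is invertible. Its homology
therefore defines an equivariant class $\psi(b,x)$ on $Z'_\delta\times_AA_J$, and so a
class on $V'_\delta\times_YD_J$.

Third, choose a splitting $L(\gamma)=M_\gamma\oplus\Z^{I\setminus J(\gamma)}$ and let
$\Theta_\gamma=(M_\gamma)_\R/M_\gamma$. Suppose that a function $F$ on this real
torus is constant on the open faces $c$ of a periodic decomposition into polytopes.
Its \emph{Euler integral} is $\int F\,d\chi=\sum_c(-1)^{\dim c}F(c)$, summed over the
faces modulo $M_\gamma$.

\begin{prop}\label{prop:inv}
Let $w=\trop(\xi)$ and $x\in\delta^\perp$. Then, in $G_0(V'_\delta)$,
\[
\xi\cap[\cL'_{\delta,x}]=\int_{\Theta_\gamma}\ \sum_{J\supseteq J(\gamma)}\
\sum_{b\in(0,1)^{J\setminus J(\gamma)}}
w^J_\gamma(\theta-b)\cdot\psi(b,x-\varphi^*\theta)\ d\chi(\theta).
\]
\end{prop}

For each $\theta$ the sum is finite, since each $b_j$ must place $\theta-b$ on a
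hyperplane $\langle\cdot,v_\rho\rangle\in\Z$ with $\rho$ over the $j$-th axis. For
$J=J(\gamma)$ there is one term, with $b=0$.

\begin{proof}
By \eqref{eq:square}, the graph $V'_\delta\to V_\gamma\times_{D_\gamma}V'_\delta$ is
a flat pullback of the toric graph
$\Gamma\colon Z'_\delta\to Z_\gamma\times_{A_\gamma}Z'_\delta$, taken modulo
$\TT'(\delta)$. By \eqref{eq:key2}, it suffices to prove the
$\TT'(\delta)$-equivariant identity
\begin{equation}\label{eq:graph}
\Gamma_*[\cL'_{\delta,x}]=\int_{\Theta_\gamma}\sum_{J,b}
[\cL^J_{\gamma,\theta-b}]\boxtimes\psi(b,x-\varphi^*\theta)\ d\chi(\theta).
\end{equation}
The cones of the star of $\gamma$ again project onto orthants. So we may rename
$Z_\gamma$, $A_\gamma$, $M_\gamma$, $Z'_\delta$ as $Z$, $A$, $M$, $Z'$ and drop the
indices $\gamma$ and $\delta$.

The scheme $Z\times_AZ'$ carries an action of the torus with character lattice
$M\oplus L'$. For a chart $U_\kappa\times_AU_{\kappa'}$, let $Q$ be the image of
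$\kappa^\vee\times\kappa'^\vee$ under $((u,a),u')\mapsto(u,\varphi^*a+u')$. For
$\theta\in M_\R$, let $\cC_\theta$ be spanned on this chart by the monomials
$(m,\ell')\in M\oplus L'$ with
\[
(m+\theta,\ \ell'+x-\varphi^*\theta)\in Q .
\]
These modules are finitely generated and compatible with localization. So they
define a coherent sheaf $\cC_\theta$.

\emph{Step 1: $\Gamma_*[\cL'_x]=\int[\cC_\theta]\,d\chi(\theta)$.}
Choose a periodic decomposition of $M_\R$ into polytopes such that $\cC_\theta$ is a
fixed sheaf $\cC_c$ on each open face $c$. If $c'$ is a face of $c$, then
$\cC_c\subseteq\cC_{c'}$, because $Q$ is closed. Translation by $M$ identifies these
sheaves $\TT'$-equivariantly. The cellular boundary maps thus give a finite
$\TT'$-equivariant complex with terms $\bigoplus_{\dim c=i}\cC_c$, the sum being over
faces modulo $M$. It has an augmentation to $\Gamma_*\cL'_x$, given by
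$(m,\ell')\mapsto\varphi^*m+\ell'$.

On our chart, the part of $\TT'$-weight $\ell'$ is the cellular chain complex of the
convex polyhedron
\[
\{\theta\in M_\R:(\theta,\ \ell'+x-\varphi^*\theta)\in Q\}.
\]
This polyhedron is nonempty exactly when
$\ell'+x\in\varphi^*\kappa^\vee+\kappa'^\vee=(\varphi^{-1}\kappa\cap\kappa')^\vee$.
That is the condition for $\chi^{\ell'}$ to be a section of $\Gamma_*\cL'_x$ on the
chart. A nonempty convex set is contractible, so the complex is a resolution.

\emph{Step 2: $[\cC_\theta]$ is the integrand of \eqref{eq:graph}.}
The fibre product over $A$ of an orbit of $Z$ and an orbit of $Z'$ is empty or a
single orbit. So Lemma \ref{lem:hilb} applies to $Z\times_AZ'$ with the above charts.
Replacing $\kappa'$ by a face, which does not change the chart, we may assume that
$t_i$ is invertible on $U_{\kappa'}$ for $i\notin J(\kappa)$. Use the notation of
\eqref{eq:dual}, with $\cD_i=0$ for these $i$. Then
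\[
Q=\{(u,u'):u\in\sigma^\vee,\ u'+\varphi^*\cD(u)\in\kappa'^\vee\}.
\]
Fix $m\in M$, and put $u=m+\theta$ and $x'=x-\varphi^*\theta$. If
$u\notin\sigma^\vee$, both sides vanish in degree $m$. Otherwise write
$\cD(u)=n+\beta$ with $n\in\Z^I$ and $\beta\in[0,1)^I$. The part of degree $m$ of
$\cC_\theta$ is $t^{-n}\cL'_{x'+\varphi^*\beta}$.

The part of degree $m$ of $\cL^J_{\theta-b}$ vanishes unless $J$ lies in the support
of $\beta$ and $b=\beta_J$. In that case it is free on the generator $\chi^mt^{-n}$
over the localized ring of $A_J$. So in degree $m$ the integrand has the Hilbert
function of
\[
t^{-n}\sum_{J\subseteq\operatorname{supp}\beta}\ \sum_{J'\subseteq J}
(-1)^{|J\setminus J'|}[\cL'_{x'+\varphi^*\beta_{J'}}]
=t^{-n}[\cL'_{x'+\varphi^*\beta}].
\]
This proves Step 2, and with it \eqref{eq:graph}.
\end{proof}

\begin{theorem}\label{th:prod}
Let $X$ be toroidal, and let $\xi,\xi'\in\opK(X)$ have weights $w,w'$. The weight $v$
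of $\xi\xi'$ is determined by
\begin{equation}\label{eq:prod}
\overline v_\gamma(x)=\int_{\Theta_\gamma}\ \sum_{J\supseteq J(\gamma)}\
\sum_{0<b'\le b<1}\iota_*\Bigl(w^J_\gamma(\theta-b)\cdot
w'^J_\gamma(x-\theta+b')\Bigr)\,d\chi(\theta)
\end{equation}
for $x\in\gamma^\perp$. Here $b,b'\in\R^{J\setminus J(\gamma)}$, and the inequalities
hold in each coordinate. If $f\colon X'\to X$ is toroidal, the weight $f^*w$ of
$f^*\xi$ is determined by
\begin{equation}\label{eq:pull}
\overline{(f^*w)}_\delta(x)=\int_{\Theta_\gamma}\ \sum_{J\supseteq J(\gamma)}\
\sum_{0<b<1}w^J_\gamma(\theta-b)\cdot\pi'_*\psi(b,x-\varphi^*\theta)\ d\chi(\theta)
\end{equation}
for $x\in\delta^\perp$, where each term is pushed forward from $D'_\delta\times_YD_J$
to $D'_\delta$.
\end{theorem}

\begin{proof}
Formula \eqref{eq:pull} is the pushforward of Proposition \ref{prop:inv}. For
\eqref{eq:prod}, take $f$ to be the identity and $\delta=\gamma$. By
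\eqref{eq:dual}, the multiplicity of a fixed monomial in $\cL_{\gamma,x+b'}$ is a
product of increasing, right continuous step functions of the coordinates $b'_j$.
The Hilbert function of $\psi(b,x)$ records whether all of them jump in the
intervals $(0,b_j]$. That of $\cL^J_{\gamma,x+b'}$ records whether they jump exactly
at $b'$. So Lemma \ref{lem:hilb} gives
\[
\psi(b,x)=\sum_{0<b'\le b}[\cL^J_{\gamma,x+b'}].
\]
Substitute this in Proposition \ref{prop:inv}, apply $\pi_*(\xi'\cap-)$, and use
\eqref{eq:key2} for $\xi'$ with $S=D_J$.
\end{proof}

Pullback of operational classes is multiplicative. So the product in Theorem
\ref{th:one} is given by \eqref{eq:prod}, applied to $w$ and to each $c^\sigma$. For
$c^\sigma$ only $J=\emptyset$ occurs, and the formula is Euler convolution on a real
torus.

\subsection{Arbitrary complete T-varieties}
The following construction is a variant of the usual Chow quotient construction
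(compare \cite{AH}).

\begin{lemma}\label{lem:model}
Let $W$ be a complete variety with a $T$-action and with finitely many equivariant
maps to complete toroidal varieties. Then there is a birational equivariant morphism
$X'\to W$ from a complete toroidal variety such that the composite maps are toroidal.
\end{lemma}

\begin{proof}
Let $T'$ be the quotient of $T$ which acts effectively, with lattices $M'$ and $N'$.
By Sumihiro's equivariant Chow lemma and embedding theorem \cite{Su}, we may replace
$W$ by a birational model in a projective space on which $T'$ acts diagonally. The
variety $W$ is equivariantly birational to $Y'\times T'$, with $Y'$ smooth and
projective. Its nonzero homogeneous coordinates become functions $f_j\chi^{u_j}$.
Here the $f_j$ are rational functions on $Y'$, and the $u_j$ affinely span $M'_\R$.

After blowing up $Y'$, we may assume the following. The induced rational maps from
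$Y'$ to the bases of the given toroidal varieties are morphisms. For each of the
finitely many primitive affine dependences $\lambda$ of minimal support among the
$u_j$, the function $\prod f_j^{\lambda_j}$ is a morphism to $\PP^1$. There is a
simple normal crossings divisor $D'$ outside which the $f_j$ are units, and such that
$(Y'\setminus D')\times T'$ maps into one stratum of each given variety.

Put $h_j(s)=\sum_is_i\operatorname{ord}_{D'_i}f_j$. For each $J$ with
$D'_J\neq\emptyset$, subdivide $N'_\R\times\R^J_{\ge0}$ into the domains of linearity
of $\min_j(\langle u_j,v\rangle+h_j(s))$. This gives a fan $\Delta'$. For fixed $s$,
consider the sets of indices at which the minimum is attained as $v$ varies. They
form the regular subdivision of the points $u_j$ with heights $h_j(s)$. By Farkas'
lemma this subdivision depends only on the signs of the numbers
$\sum_j\lambda_jh_j(s)$. These signs are constant on $\R^J_{>0}$, since the zeros and
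poles of $\prod f_j^{\lambda_j}$ are disjoint. So each cone of $\Delta'$ projects
onto an orthant.

Let $X'$ be the toroidal variety of $\Delta'$. On each of its charts one of the
$f_j\chi^{u_j}$ divides all the others. Hence $X'\to W$ is a morphism, and the
composite maps are toroidal by construction.
\end{proof}

\begin{theorem}\label{th:all}
Let $X$ be a complete T-variety of any complexity. There are finitely many complete
toroidal varieties $X_j\to X$, and finitely many pairs of toroidal maps
$f_l\colon X'_l\to X_{j(l)}$ and $g_l\colon X'_l\to X_{j'(l)}$, such that
tropicalization is a ring isomorphism
\[
\opK(X)\simeq\Bigl\{(w_j)\in\prod_j\GW(X_j):
f_l^*w_{j(l)}=g_l^*w_{j'(l)}\text{ for all }l\Bigr\}.
\]
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:model} to $X$, then to the components of the closed set over
which the resulting map is not an isomorphism, and so on. This gives a proper map
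$\coprod X_j\to X$ with equivariant sections over the pieces of an invariant
stratification. It is therefore an envelope. Apply the same procedure to each
$X_j\times_XX_{j'}$ with its two projections, and let the $X'_l$ be the resulting
varieties.

By (E), $\opK(X)$ consists of the families of classes on the $X_j$ which agree on the
fibre products. Again by (E), agreement can be tested on the $X'_l$. Now use Theorems
\ref{th:tor} and \ref{th:prod}.
\end{proof}

\section{Comparison with generalized Minkowski weights}\label{sec:mink}

In this section $H=1$. Let $X$ be a complete rational T-variety of complexity one.
Its \emph{strata} are the $O_\gamma$ with $\gamma\cap N_\R\notin K$ and the open
orbits of the $W_\sigma$. The closures of the $k$-dimensional strata generate
$A_k(X)$ \cite[Theorem 4.1]{No}. The group $M_k(X)$ of \cite[Section 5]{Bo} is
$\Hom(A_k(X),\Z)$, written as a group of functions on these strata. The
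tropicalization of $z\in A^k(X)$ is the functional $\deg(z\cap-)$.

A generalized Grothendieck weight assigns an integer to each stratum, namely the
Euler characteristic of $w_\gamma(0)$, or $c_\sigma(0)$. Let $F^k\subseteq\GW(X)$
consist of the weights for which these integers vanish on all strata of dimension
less than $k$. The \emph{leading term} of such a weight is the resulting function on
the $k$-dimensional strata.

\begin{cor}\label{cor:mink}
The leading term embeds $F^k/F^{k+1}$ in $M_k(X)$ with finite index. If
$\trop(\xi)\in F^k$, its leading term is $\trop(\ch_k\xi)$. The map
$\trop\colon A^k(X)_\Q\to M_k(X)_\Q$ is bijective.
\end{cor}

\begin{proof}
Filter $G_0(X)$ by the dimension of supports. The natural map from $A_k(X)$ to the
$k$-th graded piece is surjective, and it is bijective over $\Q$
\cite[Example 15.1.5, Corollary 18.3.2]{Fu}. The classes $r_*[\cF_{\gamma,0}]$ and
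$[\cF_0^{W_\sigma}]$ have rank one on the corresponding strata. So they generate
$G_0(X)$, compatibly with the filtration.

We claim that $\xi\mapsto\chi(\xi\cap-)$ identifies $\opK(X)$ with
$\Hom(G_0(X),\Z)$. Let $\lambda$ be a functional on $G_0(X)$. The Euler pairings on a
point and on $\PP^1$ are perfect, so we can define $w$ by
\[
\chi\bigl(w_\gamma(x)\cdot y\bigr)=\lambda\bigl(r_*\langle\gamma,x;y\rangle\bigr),
\qquad y\in G_0(D_\gamma).
\]
Define $c^\sigma$ by evaluating $\lambda$ on the sheaves $\cF$ of $W_\sigma$.
Relations (R1)--(R3) and Lemma \ref{lem:contr} give conditions (1)--(5). So Theorem
\ref{th:one} yields a class $\xi$, and $\chi(\xi\cap-)=\lambda$ on the generators. By
\eqref{eq:key}, any class with this property has the weight just defined. This proves
the claim.

Under this identification $F^k$ is the annihilator of the classes supported in
dimension less than $k$. The leading term is the induced functional on $A_k(X)$. As
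$G_0(X)$ is finitely generated, the first assertion follows.

By \cite[Theorem 1.1]{AGP}, the Chern character $\opK(X)_\Q\to A^*(X)_\Q$ is an
isomorphism. It satisfies $\tau(\xi\cap y)=\ch(\xi)\cap\tau(y)$, where
$\tau\colon G_0(X)_\Q\to A_*(X)_\Q$ is the Riemann--Roch isomorphism. So the claim
gives the last assertion. It also shows that $\trop(\xi)\in F^k$ exactly when
$\ch_j\xi=0$ for $j<k$. In that case $\chi(\xi\cap y)=\deg(\ch_k\xi\cap[V])$ for every
class $y$ of rank one on a $k$-dimensional subvariety $V$. This is the second
assertion.
\end{proof}

We finish with an example that has a contraction and a base of arbitrary genus.

\begin{exa}\label{exa:cone}
Let $C$ have genus $g$, and let $N=\Z$ and $P=\{p\}$. Let $\cS_p$ have a single vertex
$d\in\Z_{>0}$. Denote the rays of $\Sigma$ by $\sigma_\pm$ and take $K=\{\sigma_+\}$.
Then $X$ is the projective cone over $(C,\cO(dp))$.

The variety $W_{\sigma_+}$ is the vertex, so its weight is an integer $n$. Condition
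(5) gives $w_{\sigma_+}(0)=n[\cO(-p)]$. Put $\beta=w_{\{0\}}(0)\in K^0(C)$. The open
segment from $0$ to $(1,-d)\in L$ is a cell. Computing $w_{\{0\}}$ on it from either
end by (1) and (2), we find
\[
\beta+w_{\sigma_+}(0)=[\cO(-dp)]\bigl(\beta+w_{\sigma_-}(0)\bigr).
\]
This determines $w_{\sigma_-}(0)$, and (3) determines the values at $0$ for the cones
over $p$. So a weight is determined by $(n,\beta)$. All pairs occur: use the
multiples of $1$ and the classes pushed forward from the section
$V_{\sigma_-}\simeq C$, which lies in the smooth locus of $X$. Therefore
\[
\opK(X)\simeq\Z\oplus K^0(C)\simeq\Z^2\oplus\Pic(C).
\]
For $g>0$ this group contains the nonzero divisible group $\Pic^0(C)$. Hence it does
not embed in $\Hom(G_0(X),\Z)$, and integer-valued weights alone cannot describe it.
\end{exa}

\end{document}
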